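\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{define}{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\title{Highly Regular Graphs Beyond The $7$-Vertex Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Reichard proved that the point graphs of generalised quadrangles of order
$(s,s^2)$ satisfy the $7$-vertex condition, although they need not have
rank 3. Klin's conjecture says that $7$ cannot be replaced here by an
arbitrary $t$, whichever graphs are used.

We reach every $t$ by relaxing the requirement on non-edges. We give
strongly regular graphs with arbitrarily many edge orbits in which
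subgraphs of order at most $t$ distinguish no two edges, and single out
only a vanishing proportion of the non-edges. We also give graphs in which
these subgraphs reveal one kind of vertex, one kind of edge and just two
kinds of non-edge. Some of them are distance-regular but not
distance-transitive, and others have arbitrarily many vertex orbits. Thus
the analogue of Klin's conjecture for rank 4 is false. We also extend
Reichard's theorem to an exact criterion for the $8$-vertex condition,
and deduce that among the quadrangles with Property (G) only the classical
ones satisfy it. The conjecture for rank 3 remains open.
\end{abstract}

\section{Introduction}

Two pairs of vertices which lie in the same orbit of the automorphism
group of a graph are contained in equally many subgraphs of each type. It
is natural to ask how far the converse holds when only small subgraphs are
counted. Call two ordered pairs of vertices \emph{$t$-equivalent} if their
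counts agree for all types of order at most $t$ (see
Section~\ref{sec:t-vertex}). We call the number of equivalence classes the
\emph{$t$-rank} of the graph. It is at most the \emph{rank}, the number of
orbits of the automorphism group on ordered pairs.

A graph which is neither complete nor empty satisfies the $t$-vertex
condition of Hestenes and Higman \cite{HH} exactly when its $t$-rank is 3.
Klin \cite{FKM} conjectured that, for some constant $t_0$, every graph of
$t_0$-rank 3 has rank 3. The following is known.

\begin{enumerate}
\item Higman \cite{Hig} obtained non-rank 3 graphs with the $4$-vertex
condition from generalised quadrangles. Brouwer, Ihringer and Kantor
\cite{BIK} showed that graphs with this condition are very numerous.
\item Ivanov \cite{Iva} found the first example for $t=5$. Infinite
families are treated in \cite{Rei00,PP}.
\item Reichard \cite{Rei15} proved the $7$-vertex condition for the point
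graph of every generalised quadrangle of order $(s,s^2)$. Some of these
graphs are not even vertex-transitive, so $t_0\ge8$. He found by computer
a quadrangle of order $(5,25)$ for which the $8$-vertex condition fails.
\item Pech \cite{Pech} extended Reichard's theorem to three fixed vertices.
The order of the subgraphs is still at most $7$.
\item Evdokimov and Ponomarenko \cite{EP99,EP00}, building on Cai, F\"urer
and Immerman \cite{CFI}, showed that no fixed $t$ determines the orbits of
all coherent configurations. As far as we know, the number of classes
grows with $t$ in all earlier examples of this kind.
\end{enumerate}

We first determine how far Reichard's graphs go. Property (G) is defined
in Section~\ref{sec:gq}. It holds in all families of quadrangles of order
$(s,s^2)$ of which we are aware.

\begin{theorem}\label{thm:gq}
Let $\Gamma$ be the point graph of a generalised quadrangle of order
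$(s,s^2)$, where $s\ge2$.
\begin{enumerate}
\item[(a)] Two edges are $8$-equivalent if and only if they lie in equally
many induced subgraphs $K_{4,4}$. Two non-edges are $8$-equivalent if and
only if they lie in equally many induced subgraphs $K_{4,4}$ and are the
missing edge of equally many induced subgraphs $K_{4,4}-e$.
\item[(b)] Suppose that some pair of collinear points has Property (G).
Then $\Gamma$ satisfies the $8$-vertex condition on edges if and only if
the quadrangle is the classical quadrangle $Q(5,s)$.
\end{enumerate}
\end{theorem}

So other graphs are needed to pass $t=7$, even on edges alone. The next
three theorems provide them for every $t$.

\begin{theorem}\label{thm:net}
Let $t\ge3$ and $m\ge5$. There is a constant $c=c(t,m)$ such that, for
every sufficiently large prime $p$, there is a strongly regular graph of
order $p^2$ and valency $m(p-1)$ with the following properties.
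\begin{enumerate}
\item[(a)] It satisfies the $t$-vertex condition on vertices and on edges.
\item[(b)] All its non-edges, apart from at most $cp$ at each vertex, are
$t$-equivalent.
\item[(c)] Its automorphism group has $m$ orbits on edges.
\end{enumerate}
\end{theorem}

If we give up strong regularity, then the exceptional non-edges can be
made to form a single class.

\begin{theorem}\label{thm:cover}
Let $t\ge5$, $k\ge2$ and $\ell\ge\lceil t/2\rceil^{k-1}$. There is a
distance-regular graph of diameter $3$ and order $2^{2\ell+k}$ in which
any two pairs at the same distance are $t$-equivalent. Each vertex has
$2^k-1$ vertices at distance $3$. If $\ell$ is coprime to $|GL(k,2)|$,
the graph has rank $2^{k+1}$. If $k=2$ and $3\nmid\ell$, it is not
distance-transitive.
\end{theorem}

For $k=2$ and $t=2\ell$ these graphs have order $2^{t+2}$, and each vertex
has only three exceptional non-neighbours. In particular there is an
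example for $t=8$ on $1024$ vertices.

\begin{theorem}\label{thm:linked}
Let $t\ge3$ and $m\ge5$. For every sufficiently large $\ell$ there is a
graph of order $4^\ell m$ and $t$-rank $4$ which satisfies the $t$-vertex
condition on vertices and on edges, and whose automorphism group has $m$
orbits on vertices.
\end{theorem}

\begin{corollary}
The analogue of Klin's conjecture for rank $4$ is false. For no $t$ does
$t$-rank $4$ imply a bound on the rank, or even on the number of vertex
orbits.
\end{corollary}

None of these graphs has $t$-rank 3. We do not decide Klin's conjecture
itself, and we do not raise the bound $t_0\ge8$.

\section{The $t$-vertex condition}\label{sec:t-vertex}

Graphs are finite and simple, and $x\sim y$ denotes adjacency. An
\emph{embedding} is an isomorphism onto an induced subgraph.

\begin{define}
A \emph{graph type} is a graph $T$ with two \emph{fixed} vertices
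$x_0,y_0$, possibly equal. Its other vertices are called
\emph{additional}. For vertices $x,y$ of a graph $\Gamma$, let $n_T(x,y)$
be the number of embeddings of $T$ in $\Gamma$ which take $x_0$ to $x$ and
$y_0$ to $y$. Two pairs are \emph{$t$-equivalent} if $n_T$ has the same
value on them for every type $T$ of order at most $t$.
\end{define}

The number of embeddings differs from the number of subgraphs of type $T$
by a factor which depends only on $T$.

\begin{define}
A graph satisfies the \emph{$t$-vertex condition on vertices} if all pairs
$(x,x)$ are $t$-equivalent. The conditions \emph{on edges} and \emph{on
non-edges} are defined in the same way, using ordered pairs. The
\emph{$t$-vertex condition} is the conjunction of the three.
\end{define}

Homomorphisms are easier to count than embeddings. Let $M$ be either the
adjacency matrix $A$ of $\Gamma$ or the matrix $A+I$. For a graph $H$ on
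$\{1,\dots,h\}$ with edge set $E$, put
\[
\hom_H(x_1,x_2)=\sum_{x_3,\dots,x_h}\ \prod_{ab\in E}M(x_a,x_b).
\]
We take $M=A$ unless we say otherwise.

\begin{lemma}\label{lem:hom}
Let $x\ne y$ and $x'\ne y'$. If $\hom_H(x,y)=\hom_H(x',y')$ for all $H$
with $2\le h\le t$, then $(x,y)$ and $(x',y')$ are $t$-equivalent.
\end{lemma}
\begin{proof}
Label $T$ so that its fixed vertices are $1$ and $2$. Then
$n_T(x_1,x_2)$ is the sum over $x_3,\dots,x_h$ of
\[
\prod_{ab\in E(T)}M(x_a,x_b)\prod_{ab\notin E(T)}\bigl(1-M(x_a,x_b)\bigr)
\prod_{a<b}\bigl(1-I(x_a,x_b)\bigr).
\]
Expand the products. In each term the factors $I$ identify some of the
vertices, and the term vanishes if $1$ is identified with $2$. Loops
contribute a constant, and repeated edges may be discarded because $M$ has
entries $0$ and $1$. Hence, on pairs of distinct vertices, $n_T$ is a
linear combination of functions $\hom_H$ with $|H|\le|T|$.
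\end{proof}

\begin{lemma}\label{lem:vertices}
Suppose that, for each $t$-equivalence class $C$ of pairs of distinct
vertices, the number of $y$ with $(x,y)\in C$ is independent of $x$. Then
the $t$-vertex condition holds on vertices.
\end{lemma}
\begin{proof}
Let $T$ have order at least $2$, with $x_0=y_0$. Obtain $T'$ by moving
$y_0$ to another vertex of $T$. Then $n_T(x,x)=\sum_{y\ne x}n_{T'}(x,y)$.
\end{proof}

\section{Generalised quadrangles}\label{sec:gq}

In a generalised quadrangle of order $(s,s^2)$ every line has $s+1$ points,
every point is on $s^2+1$ lines, two points are on at most one line, and a
point outside a line is collinear with exactly one point of that line. The
\emph{point graph} joins distinct collinear points. Its maximal cliques
are the lines, and it has no induced $K_4-e$. The point graph of the
classical quadrangle $Q(5,s)$ has rank 3. We assume $s\ge2$ throughout.

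For a set $X$ of points, let $X^\perp$ be the set of common neighbours. A
\emph{triad} is a set $X$ of three pairwise non-collinear points, and the
elements of $X^\perp$ are its \emph{centres}. Every triad has exactly
$s+1$ centres \cite[1.2.4]{PT}, and they are pairwise non-collinear. It
follows that $|X^{\perp\perp}|\le s+1$.

\begin{define}
A triad $X$ is \emph{$3$-regular} if $|X^{\perp\perp}|=s+1$. A pair
$(x,y)$ of distinct collinear points has \emph{Property (G)} if every
triad which contains $x$ and has $y$ as a centre is $3$-regular.
\end{define}

Such pairs exist in the Tits quadrangles $T_3(O)$, in the duals of flock
quadrangles, and in the translation duals arising from semifield flocks;
see \cite{PT,Pay,Tha}. We shall use two published results.

\begin{proposition}[Thas; see {\cite[5.3.3]{PT}}]\label{prop:thas}
A generalised quadrangle of order $(s,s^2)$ is isomorphic to $Q(5,s)$ if
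and only if all its triads are $3$-regular.
\end{proposition}

\begin{proposition}[Pech \cite{Pech}]\label{prop:pech}
Let $\Gamma$ be the point graph of a generalised quadrangle of order
$(s,s^2)$. Let $\Theta$ be a graph of order at most $7$, and let $\Delta$
be an induced subgraph of $\Theta$ of order at most $3$. Then all
embeddings of $\Delta$ in $\Gamma$ extend in equally many ways to
embeddings of $\Theta$.
\end{proposition}

The case $|\Delta|\le2$ is Reichard's theorem.

\section{Proof of Theorem \ref{thm:gq}}

\subsection{Goals and strategy}

For a type $T$ with $x_0\ne y_0$, let $T^+$ be the graph obtained by
adding the edge $x_0y_0$ if it is absent. Proposition~\ref{prop:pech} will
deal with the types for which $T^+$ is not $4$-connected. We list the
remaining types, and show that only the bipartite ones can distinguish two
edges or two non-edges. This outcome was indicated in
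\cite[Section~8]{Rei15} on the basis of a computer enumeration. The
reduction along small separating sets follows \cite{Pech}.

\subsection{Graph types of order 8}

\begin{lemma}\label{lem:list}
Let $T$ be a type of order $8$ without an induced $K_4-e$, and suppose
that $T^+$ has minimal valency at least $4$. Then $T$ is one of the
following:
\begin{enumerate}
\item[(i)] $K_8$;
\item[(ii)] two disjoint $4$-cliques joined by a matching of at least
three edges;
\item[(iii)] $K_{4,4}$, or $K_{4,4}-e$ with $e=x_0y_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be a largest clique of $T$, and let $R$ be the set of remaining
vertices. Since there is no induced $K_4-e$, a vertex outside a maximal
clique has at most one neighbour in it. So $T^+$ has at most $|R|+1$
edges between $L$ and $R$, and the valencies in the subgraph of $T^+$
induced by $R$ sum to at least $3|R|-1$. This excludes $1\le|R|\le3$. If
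$R$ is empty, we have (i).

If $|R|=4$, then $R$ is a clique in $T^+$. It is therefore a clique in
$T$, as it cannot induce $K_4-e$. The edges of $T$ between $L$ and $R$
form a matching. In $T^+$ there are at least four edges between $L$ and
$R$, so we have (ii).

Let $|R|=5$. Each vertex of $L$ has at least two neighbours in $R$ in the
graph $T^+$, so $T^+$ has an added edge between $L$ and $R$. Hence $R$
contains at least seven edges of $T$. Keep seven of them and delete a
vertex which lies on at most two of these. This leaves four vertices
inducing $K_4$ or $K_4-e$ in $T$, and both are impossible.

Finally, let $T$ have no triangles. An additional vertex $a$ has valency
at least $4$ in $T$, so it has an additional neighbour $b$. The
neighbourhoods of $a$ and $b$ are disjoint independent sets of size at
least $4$. Thus $T$ is a spanning subgraph of $K_{4,4}$ in which every
additional vertex has valency $4$. This is (iii).
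\end{proof}

\begin{lemma}\label{lem:easy}
For the types (i) and (ii), the function $n_T$ is constant on the edges of
$\Gamma$ and constant on its non-edges.
\end{lemma}
\begin{proof}
In case (i) we choose six further points on the line $xy$.

In case (ii) the two cliques are mapped into distinct lines $l,l'$. If
these met in a point, then every edge between the cliques would contain
that point. So they are disjoint, and collinearity is a bijection between
them. Once $l$ and $l'$ are given, with $x$ and $y$ on the prescribed
sides, the number of embeddings therefore depends only on $T$, on $s$, and
on whether $x\sim y$.

It remains to count the pairs $(l,l')$. If $x$ and $y$ are to lie on $l$,
then $l=xy$, and $l'$ is one of the $s^5$ lines disjoint from it. If
$x\in l$ and $y\in l'$, then there are $s^4$ pairs for $x\sim y$ and
$s^2(s^2+1)$ pairs for $x\not\sim y$.
\end{proof}

We can now prove part (a). The stated conditions are clearly necessary.
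Conversely, take two edges or two non-edges which satisfy them. These are
$7$-equivalent by Proposition~\ref{prop:pech}. Suppose that $n_T$
distinguishes them for some $T$ of order $8$, and choose $T$ with as many
edges as possible. Then $T$ embeds in $\Gamma$, so it has no induced
$K_4-e$.

Sorting homomorphisms by the subgraph induced on their image shows that
$\hom_T-n_T$ is a sum of functions $n_{T'}$, where $T'$ has fewer vertices
or more edges than $T$. Hence $\hom_T$ also distinguishes our two pairs.

Suppose that a set $C$ of at most three vertices separates $T^+$. Since
$x_0y_0$ is an edge of $T^+$, some component $D$ of $T^+-C$ contains no
fixed vertex. Also $|C\cup D|\le7$. By Proposition~\ref{prop:pech}, the
number of extensions to $T$ of a homomorphism $T-D\to\Gamma$ depends only
on the equalities and adjacencies among the images of $C$. Thus $\hom_T$
is a linear combination of functions $n_{T'}$ with $|T'|\le7$, which is a
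contradiction.

So $T^+$ is $4$-connected, and Lemma~\ref{lem:list} applies. Cases (i) and
(ii) are excluded by Lemma~\ref{lem:easy}, and case (iii) by hypothesis.
This proves (a).

\subsection{Counting $K_{4,4}$}

\begin{lemma}\label{lem:G}
Let $T=K_{4,4}$, with adjacent fixed vertices. For every edge $(x,y)$,
\[
n_T(x,y)\le s^5(s^2-1)(s-1)(s-2)^2,
\]
with equality if and only if $(x,y)$ has Property (G).
\end{lemma}
\begin{proof}
There are $s^4(s^2-1)$ ordered choices of $x_2,x_3$ for which
$X=\{x,x_2,x_3\}$ is a triad with centre $y$. There are then $s(s-1)$
ordered choices of two more centres $y_2,y_3$. Put $Y=\{y,y_2,y_3\}$.
There are $(s-2)^2$ choices of $x_4\in Y^\perp\setminus X$ and
$y_4\in X^\perp\setminus Y$, and the embeddings of $T$ correspond to the
choices with $x_4\sim y_4$. This gives the bound.

Equality means that $Y^\perp\subseteq X^{\perp\perp}$ for all such $X$ and
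$Y$. The reverse inclusion always holds, and $|Y^\perp|=s+1$. So equality
holds exactly when every such $X$ is $3$-regular.
\end{proof}

Suppose that one edge has Property (G) and that the $8$-vertex condition
holds on edges. By Lemma~\ref{lem:G}, every edge has Property (G). Every
triad has a centre, so every triad is $3$-regular, and the quadrangle is
$Q(5,s)$ by Proposition~\ref{prop:thas}. The converse holds because the
point graph of $Q(5,s)$ has rank 3. This proves Theorem~\ref{thm:gq}.

\section{Proof of Theorem \ref{thm:net}}

\subsection{Goals and strategy}

The three remaining proofs have a common plan. We take a graph which
depends on a few field elements, and express $\hom_H$ through the ranks of
small matrices in these elements. We choose the elements so that they
satisfy no algebraic relation which could affect these ranks. The counts
are then invariant under certain substitutions of the elements, and we
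show that these substitutions do not come from automorphisms.

Let $d_1,\dots,d_m$ be distinct elements of $GF(p)$. In $V=GF(p)^2$ put
$L_i=\langle(1,d_i)\rangle$ and $L_0=\{0\}$. Join distinct $u,w\in V$ if
$u-w$ lies in some $L_i$. The resulting graph $\Gamma$ is the point graph
of a net \cite{Bru}. It is strongly regular with parameters
\[
\bigl(p^2,\ m(p-1),\ p-2+(m-1)(m-2),\ m(m-1)\bigr).
\]
By a \emph{line} we mean a coset of one of $L_1,\dots,L_m$.

For a graph $H$ of order $h\le t$, a map $\phi:E\to\{0,\dots,m\}$ and
$0\le j\le m$, define
\begin{align*}
U_\phi&=\{(u_1,\dots,u_h)\in V^h: u_1=0,\
u_a-u_b\in L_{\phi(ab)}\text{ for all }ab\in E\},\\
U_{\phi,j}&=\{u\in U_\phi: u_2\in L_j\}.
\end{align*}
Each $U_{\phi,j}$ is the kernel of a matrix with entries $0,\pm1,\pm d_i$.
Replace each $d_i$ by an indeterminate $X_i$, and list all non-zero minors
of these finitely many matrices over $\mathbb Z[X_1,\dots,X_m]$. Add to
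the list the differences $X_i-X_j$ for $i\ne j$. Add also the numerator of
the difference of any two cross-ratios formed from different sets of four
indeterminates.

All polynomials in the list are non-zero. Choose integers $d_1,\dots,d_m$
at which none of them vanishes, and let $p>(m-1)^2$ be a prime dividing
none of the values.

\subsection{Counting subgraphs}

Write $[P]$ for $1$ if $P$ holds and for $0$ otherwise. We have
\[
A(u,w)=\sum_{i=1}^m[u-w\in L_i]-m\,[u-w\in L_0].
\]
Therefore
\begin{equation}\label{eq:net}
\hom_H(0,z)=\sum_\phi(-m)^{|\phi^{-1}(0)|}\,
\bigl|\{u\in U_\phi:u_2=z\}\bigr|.
\end{equation}
For $0\ne z\in L_j$, scalar multiplication shows that the last factor
equals
\[
\frac{|U_{\phi,j}|-|U_{\phi,0}|}{p-1}.
\]
By our choice of the $d_i$ and of $p$, the dimension of $U_{\phi,j}$ can
be computed over $\mathbb Q(X_1,\dots,X_m)$. Any permutation $\pi$ of
$\{1,\dots,m\}$ induces an automorphism of this field. Putting $\pi(0)=0$,
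we get $|U_{\pi\phi,\pi(j)}|=|U_{\phi,j}|$. So \eqref{eq:net} has the same
value for all neighbours $z$ of $0$. Translations are automorphisms of
$\Gamma$, and (a) follows from Lemma~\ref{lem:hom}.

For arbitrary $z$, let $P_\phi$ be the image of $U_\phi$ under
$u\mapsto u_2$. The last factor in \eqref{eq:net} is $|U_{\phi,0}|$ if
$z\in P_\phi$, and $0$ otherwise. Hence \eqref{eq:net} is constant on the
non-zero vectors which lie in no one-dimensional $P_\phi$. This gives (b),
where $c$ is the number of pairs $(H,\phi)$.

\subsection{Automorphisms}

A point outside a line has $m-1$ neighbours on it. So a clique which is
not contained in a line meets each line in at most $m-1$ points, and has
at most $1+m(m-2)<p$ points. Thus an automorphism $g$ of $\Gamma$ permutes
the lines, and hence the parallel classes.

We claim that $g$ is affine. Composing it with an affine map, we obtain a
bijection which fixes $0$ and preserves each of the first three parallel
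classes. Choose coordinates $(\xi,\eta)$ in which these classes are the
level sets of $\xi$, $\eta$ and $\xi+\eta$. The bijection has the form
$(\xi,\eta)\mapsto(f_1(\xi),f_2(\eta))$, where
$f_1(\xi)+f_2(\eta)=f_3(\xi+\eta)$ for some $f_3$, and $f_1(0)=f_2(0)=0$.
It follows that $f_1=f_2=f_3$ is additive, and so linear over $GF(p)$.
This proves the claim.

The permutation of $d_1,\dots,d_m$ induced by $g$ therefore preserves
cross-ratios. By our choice of the $d_i$ it fixes every $4$-subset, and
since $m\ge5$ it is trivial. Translations and scalars act transitively on
the edges of each direction. So there are exactly $m$ orbits on edges,
which completes the proof of Theorem~\ref{thm:net}.

\section{Proof of Theorem \ref{thm:cover}}\label{sec:cover}

\subsection{The graphs}

Let $q=2^\ell$ and $K=GF(q)$. Let $\Tr:K\to GF(2)$ be the trace, and put
$\psi(a)=(-1)^{\Tr a}$. On $V=K^2$ take the alternating form
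\[
B\bigl((\xi,\eta),(\xi',\eta')\bigr)=\xi\eta'+\eta\xi'.
\]
The form $\Tr B$ is non-degenerate over $GF(2)$.

Put $n=\lceil t/2\rceil\ge3$, choose $\theta$ with $K=GF(2)(\theta)$, and
let
\[
(\lambda_1,\dots,\lambda_k)=(1,\theta,\theta^n,\dots,\theta^{n^{k-2}}).
\]
Distinct monomials of the same degree $d<n$ in the $\lambda_i$ are powers
of $\theta$ with distinct exponents below $n^{k-1}\le\ell$. Hence:
\begin{itemize}
\item[$(*)$] No non-zero homogeneous polynomial over $GF(2)$ of degree
less than $n$ vanishes at $(\lambda_1,\dots,\lambda_k)$.
\end{itemize}

Let $\Lambda$ be the $GF(2)$-span of the $\lambda_i$, of size $r=2^k$. Let
$\Lambda^\perp=\{a\in K:\Tr(\lambda a)=0\text{ for all }\lambda\in\Lambda\}$
and $Z=K/\Lambda^\perp$. The characters of $Z$ are the maps
$z\mapsto\psi(\lambda z)$ with $\lambda\in\Lambda$. For $x=(u,z)$ and
$y=(u',z')$ in $V\times Z$, put
\[
c(x,y)=z+z'+B(u,u')\in Z.
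\]
Let $\Gamma$ be the graph on $V\times Z$ in which distinct $x,y$ are
adjacent when $c(x,y)=0$. For an arbitrary subspace $\Lambda$ this is a
known distance-regular graph, a quotient of the Thas--Somma cover of a
complete graph; see \cite{GH} and \cite[Section~12.5]{BCN}. What matters
here is the choice of $\Lambda$.

Call the sets $\{u\}\times Z$ \emph{fibres}. A vertex has no neighbour in
its own fibre and exactly one in every other fibre. Non-adjacent vertices
$(u,z)$ and $(u',z')$ with $u\ne u'$ have $q^2/r$ common neighbours, one
for each $w\in V$ with $B(u+u',w)=z+z'$ in $Z$. So they are at distance
$2$, while distinct vertices of one fibre are at distance $3$.

\subsection{Counting subgraphs}

\begin{lemma}\label{lem:pf}
Let $N$ be an alternating matrix of order less than $t$ with entries in
$\Lambda$. Its rank over $K$ does not change when an element of
$GL(\Lambda)\cong GL(k,2)$ is applied to all its entries.
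\end{lemma}
\begin{proof}
The rank is the largest order of a principal submatrix with non-zero
Pfaffian. Write the entries as linear forms in $\lambda_1,\dots,\lambda_k$.
Each Pfaffian is then the value of a homogeneous polynomial of degree less
than $n$, and by $(*)$ it vanishes only if that polynomial is zero. An
element of $GL(\Lambda)$ acts on the polynomial by an invertible linear
substitution.
\end{proof}

\begin{proposition}
Pairs of vertices at the same distance in $\Gamma$ are $t$-equivalent.
\end{proposition}
\begin{proof}
We use $M=A+I$, so that
$M(x,y)=r^{-1}\sum_{\lambda\in\Lambda}\psi(\lambda c(x,y))$. Let $H$ have
order $h\le t$, and write $x_a=(u_a,z_a)$. Then
\[
\hom_H(x_1,x_2)=r^{-|E|}\sum_L\ \sum_{x_3,\dots,x_h}
\psi\Bigl(\sum_{a<b}L_{ab}\bigl(z_a+z_b+B(u_a,u_b)\bigr)\Bigr),
\]
where $L$ runs over the alternating $h\times h$ matrices with entries in
$\Lambda$ which vanish outside $E$.

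The sum over $z_3,\dots,z_h$ is zero unless each of the rows $3,\dots,h$
of $L$ has sum zero. Call such an $L$ a \emph{flow}. The sum of all
entries of $L$ is zero, so the first two rows of a flow have the same sum
$\sigma(L)\in\Lambda$. Let $L'$ be obtained by adding $\sigma(L)$ to the
entries $(1,2)$ and $(2,1)$. All row sums of $L'$ are zero, and
\begin{equation}\label{eq:flow}
\hom_H(x_1,x_2)=r^{h-2-|E|}\sum_{L\text{ a flow}}
\psi\bigl(\sigma(L)\,c(x_1,x_2)\bigr)\,G_L(u_1,u_2),
\end{equation}
where, writing $u_a=(\xi_a,\eta_a)$,
\[
G_L(u_1,u_2)=\sum_{u_3,\dots,u_h}
\psi\Bigl(\sum_{a<b}L'_{ab}B(u_a,u_b)\Bigr)
=\sum_{u_3,\dots,u_h}\psi(\xi^{\top}L'\eta).
\]
The summand is unchanged if an element of $SL(2,K)$ is applied to all the
$u_a$. It is also unchanged by a common translation, since $L'$ has zero
row and column sums. These maps generate a doubly transitive group on
$V$. Hence $G_L(u_1,u_2)$ depends only on $L$ and on whether $u_1=u_2$.

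Let $N$ and $N'$ be the principal submatrices of $L$ on $\{3,\dots,h\}$
and $\{2,\dots,h\}$, and let $b=(L_{32},\dots,L_{h2})^\top$. Take $u_1=0$
and $u_2=(0,\varepsilon)$ with $\varepsilon\in\{0,1\}$. Summing over
$\xi_3,\dots,\xi_h$ gives
\[
G_L(u_1,u_2)=q^{h-2}\,\bigl|\{\eta\in K^{h-2}:N\eta=\varepsilon b\}\bigr|.
\]
For $\varepsilon=0$ this is $q^{2(h-2)-\rk N}$. For $\varepsilon=1$ it is
the same number if $b$ is in the column space of $N$, and zero otherwise.
As $N$ is alternating, $b$ is in its column space exactly when
$\rk N'=\rk N$.

Now $GL(\Lambda)$ permutes the flows, and by Lemma~\ref{lem:pf} it
preserves $G_L$. It is transitive on $\Lambda\setminus\{0\}$. So the sum
of $G_L(u_1,u_2)$ over the flows with $\sigma(L)=\sigma$ is the same for
all $\sigma\ne0$. Finally, $\sum_{\sigma\ne0}\psi(\sigma c)$ equals $r-1$
for $c=0$ and $-1$ for $c\ne0$. Thus \eqref{eq:flow} depends only on
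whether $u_1=u_2$ and whether $c(x_1,x_2)=0$, that is, on the distance.
Lemmas~\ref{lem:hom} and~\ref{lem:vertices} complete the proof.
\end{proof}

\subsection{Automorphisms}

For $S\in SL(2,K)$, $w\in V$ and $e\in Z$, the map
\begin{equation}\label{eq:group}
(u,z)\mapsto\bigl(Su+w,\ z+B(Su,w)+e\bigr)
\end{equation}
preserves $c$. The group of these maps has $2r$ orbits on pairs $(x,y)$.
An orbit is specified by $c(x,y)$ and by whether $x$ and $y$ share a fibre.

\begin{proposition}\label{prop:aut}
For each automorphism $g$ of $\Gamma$ there is an automorphism $\alpha_g$
of the group $Z$ with $c(gx,gy)=\alpha_g(c(x,y))$ for all $x,y$. The maps
$\alpha_g$ form a group whose order divides $\ell$.
\end{proposition}
\begin{proof}
Automorphisms permute the fibres. One which fixes every fibre and one
vertex is trivial, because $\Gamma$ is connected and no vertex has two
neighbours in one fibre. So the kernel of the action on fibres consists of
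the translations $(u,z)\mapsto(u,z+e)$. Conjugation by $g$ induces an
automorphism $\alpha_g$ of this kernel, which we identify with $Z$. Now
$c(x,y)$ is the unique translation taking $y$ to $x$ or to a neighbour of
$x$. This gives the first assertion.

Using \eqref{eq:group}, we may assume that the permutation $f$ of $V$
induced by $g$ fixes $0$. If $x,y,o$ lie in the fibres over $u,w,0$, then
$c(x,y)+c(y,o)+c(o,x)=B(u,w)$ in $Z$. Hence
$B(fu,fw)=\alpha_g(B(u,w))$ in $Z$. Let $\mu\mapsto\mu'$ be the
automorphism of $\Lambda$ dual to $\alpha_g$. Then
\[
\Tr\bigl(\mu B(fu,fw)\bigr)=\Tr\bigl(\mu'B(u,w)\bigr)
\qquad(\mu\in\Lambda).
\]
The case $\mu=1$ and the non-degeneracy of $\Tr B$ show that $f$ is
additive. Put $\kappa=1'$. For all $u,w$ we have
\[
\Tr B(\mu fu,fw)=\Tr\bigl(\mu'B(u,w)\bigr)
=\Tr B\bigl(f(\kappa^{-1}\mu'u),fw\bigr).
\]
So $f^{-1}\mu f=\kappa^{-1}\mu'$ as additive maps of $V$. Since
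$\theta\in\Lambda$ generates $K$, conjugation by $f$ induces a field
automorphism $\tau$ of $K$, and $\mu'=\kappa\mu^\tau$.

It remains to show that the group of all maps $\mu\mapsto\kappa\mu^\tau$
of $K$ which preserve $\Lambda$ embeds in the Galois group of $K$. Suppose
that $\kappa\Lambda=\Lambda$. Then $\kappa$ and $\kappa^2$ lie in
$\Lambda$, so they are the values of non-zero linear forms $P,P'$ over
$GF(2)$ at $(\lambda_1,\dots,\lambda_k)$. As $\lambda_1=1$ and $n\ge3$,
property $(*)$ gives $P^2=X_1P'$. Hence $P=X_1$ and $\kappa=1$.
\end{proof}

If $\ell$ is coprime to $|GL(k,2)|$, then every $\alpha_g$ is trivial, and
$\Gamma$ has rank $2r=2^{k+1}$. If $k=2$ and $3\nmid\ell$, then the maps
$\alpha_g$ are not transitive on the three non-zero elements of $Z$. So
the pairs at distance $2$ form more than one orbit. This proves
Theorem~\ref{thm:cover}.

\section{Proof of Theorem \ref{thm:linked}}

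\subsection{The graphs}

We keep $q,K,V,B,\psi$ from Section~\ref{sec:cover}, and put
$Q(\xi,\eta)=\xi\eta$. Let $\rho_1,\dots,\rho_m\in K$ be distinct, and put
$\mu_{ij}=1/(\rho_i+\rho_j)$ for $i\ne j$. Define $\Gamma$ on
$V\times\{1,\dots,m\}$ by
\[
(u,i)\sim(w,j)\iff i\ne j\ \text{ and }\ \Tr\bigl(\mu_{ij}Q(u+w)\bigr)=1.
\]
We now call the sets $V\times\{i\}$ \emph{fibres}. The graph is an induced
subgraph of the graph which Huang, Huang and Lin associate with a regular
dual hyperoval; see \cite[Section~4]{BIK}. Its fibres form a linked system
of symmetric designs of the kind built from quadratic forms in \cite{CS}.
Again, what matters is the choice of the parameters.

By a \emph{network} we mean a graph on $\{1,\dots,h\}$, where
$2\le h\le t$, with edge set $F$ and a proper vertex colouring $\phi$ by
$\{1,\dots,m\}$. Its \emph{Laplacian} is the symmetric matrix $L$ given by
\[
\xi^\top L\eta=\sum_{ab\in F}\mu_{\phi(a)\phi(b)}
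(\xi_a+\xi_b)(\eta_a+\eta_b).
\]
Its entries are rational functions of the $\rho_i$ over $GF(2)$. For
distinct $i,j,k,l$ let $C_{ijkl}=\mu_{ij}\mu_{kl}/(\mu_{kj}\mu_{il})$,
which is a cross-ratio of $\rho_i,\rho_j,\rho_k,\rho_l$.

\begin{lemma}\label{lem:choice}
For all sufficiently large $\ell$ we can choose distinct
$\rho_1,\dots,\rho_m$ so that:
\begin{enumerate}
\item[(i)] every submatrix of the Laplacian of a network has the same rank
as it has when the $\rho_i$ are indeterminates;
\item[(ii)] cross-ratios formed from different sets of four indices have
different minimal polynomials over $GF(2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the $\rho_i$ independently and uniformly at random. Distinctness
and (i) hold outside the zero sets of finitely many non-zero polynomials
which do not depend on $\ell$. So they fail with probability $O(1/q)$.

In (ii), some $\rho_i$ occurs in one of the two cross-ratios only. When
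the other parameters are fixed and distinct, that cross-ratio is an
injective function of $\rho_i$. The other cross-ratio has at most $\ell$
conjugates. Thus the total probability of failure is $O(\ell/q)$.
\end{proof}

We fix such a choice, with $q>m$.

\subsection{Counting subgraphs}

For a network put
\[
G_{F,\phi}(u_1,u_2)=\sum_{u_3,\dots,u_h}
\psi\Bigl(\sum_{ab\in F}\mu_{\phi(a)\phi(b)}Q(u_a+u_b)\Bigr).
\]

\begin{lemma}\label{lem:network}
Let $i=\phi(1)$ and $j=\phi(2)$. There is an integer $d$ such that either
$G_{F,\phi}$ is the constant $q^d$, or
\[
G_{F,\phi}(u_1,u_2)=
\begin{cases}
q^d\,\psi\bigl(\mu_{ij}Q(u_1+u_2)\bigr)&\text{if }i\ne j,\\
q^{d+1}\,[u_1=u_2]&\text{if }i=j.
\end{cases}
\]
The ranks of the submatrices of $L$ determine $d$, and also which
alternative holds.
\end{lemma}
\begin{proof}
By translation we may assume that $u_1=0$. Write $u_a=(\xi_a,\eta_a)$, and
let
\[
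W=\{\eta\in K^h:\eta_1=0,\ (L\eta)_a=0\text{ for }a\ge3\},
\qquad J(\eta)=(L\eta)_2.
\]
Summing over $\xi_3,\dots,\xi_h$, we obtain
\begin{equation}\label{eq:network}
G_{F,\phi}(0,u_2)=q^{h-2}\sum_\eta\psi\bigl(\xi_2J(\eta)\bigr),
\end{equation}
where $\eta$ runs over the elements of $W$ with the given coordinate
$\eta_2$.

Let $W_0$ be the kernel and $R$ the image of the map $W\to K^2$,
$\eta\mapsto(\eta_2,J(\eta))$. Let $P$ be the submatrix of $L$ with rows
$3,\dots,h$ and columns $2,\dots,h$. Then $W\cong\ker P$, and
$W_0\cong\ker P^\top$ because $L$ is symmetric. So
$\dim W=h-1-\rk P$ and $\dim W_0=h-2-\rk P$, which gives $\dim R=1$.

Let $\eta\in W$. The entries of $L\eta$ sum to zero, so
$\zeta^\top L\eta=(\zeta_1+\zeta_2)J(\eta)$ for every $\zeta\in K^h$.
Taking $\zeta=\eta$ gives
\[
\sum_{ab\in F}\frac{(\eta_a+\eta_b)^2}{\rho_{\phi(a)}+\rho_{\phi(b)}}
=\eta_2J(\eta).
\]
Taking $\zeta_a=\sqrt{\rho_{\phi(a)}}$ gives
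\[
\sum_{ab\in F}\frac{\eta_a+\eta_b}{\sqrt{\rho_{\phi(a)}+\rho_{\phi(b)}}}
=\sqrt{\rho_i+\rho_j}\;J(\eta).
\]
In characteristic $2$ the first sum is the square of the second. Hence
\[
J(\eta)\bigl(\eta_2+(\rho_i+\rho_j)J(\eta)\bigr)=0.
\]
So $R$ is either the line $J=0$ or the line $\eta_2=(\rho_i+\rho_j)J$.
Substitution in \eqref{eq:network} gives the two alternatives, with
$d=h-2+\dim W_0$. The first holds exactly when the principal submatrix of
$L$ on $\{2,\dots,h\}$ has the same rank as $P$.
\end{proof}

The adjacency matrix is
$A((u,i),(w,j))=\frac12\bigl(1-\psi(\mu_{ij}Q(u+w))\bigr)$ for $i\ne j$,
and it is zero for $i=j$. Therefore
\[
\hom_H\bigl((u_1,i),(u_2,j)\bigr)
=2^{-|E|}\sum_\phi\sum_{F\subseteq E}(-1)^{|F|}G_{F,\phi}(u_1,u_2),
\]
where $\phi$ runs over the proper colourings of $H$ with $\phi(1)=i$ and
$\phi(2)=j$. By Lemma~\ref{lem:choice}(i), permuting the colours changes
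neither $d$ nor the alternative in Lemma~\ref{lem:network}. So there are
constants $a_1,\dots,a_4$, independent of $i$ and $j$, for which this sum
equals
\[
a_1+a_2\,\psi\bigl(\mu_{ij}Q(u_1+u_2)\bigr)\quad(i\ne j),\qquad
a_3+a_4\,[u_1=u_2]\quad(i=j).
\]
By Lemma~\ref{lem:hom}, all edges are $t$-equivalent. So are all non-edges
between fibres, and so are all non-edges inside fibres. Since
$\sum_w\psi(\mu Q(w))=q$ for $\mu\ne0$, the graph is regular of valency
$(m-1)(q^2-q)/2$. By Lemma~\ref{lem:vertices}, the $t$-vertex condition
holds on vertices.

Now apply Lemma~\ref{lem:network} to a path of length $2$ with ends $1$
and $2$. Here $d=1$ and the second alternative holds. It follows that two
distinct vertices have
\[
\tfrac14(m-1)(q^2-2q)\qquad\text{or}\qquad\tfrac14(m-2)(q^2-2q\pm q)
\]
common neighbours, according as they do or do not share a fibre. The first
number is the larger, because $q>m$. Thus $\Gamma$ has $t$-rank exactly
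$4$, and its automorphisms permute the fibres.

\subsection{Automorphisms}

Write an automorphism as $(u,i)\mapsto(g_i(u),\pi(i))$. Put
$f_i(u)=g_i(u)+g_i(0)$ and $\mu'_{ij}=\mu_{\pi(i)\pi(j)}$. For $i\ne j$,
\[
\Tr\bigl(\mu'_{ij}Q(g_i(u)+g_j(w))\bigr)=\Tr\bigl(\mu_{ij}Q(u+w)\bigr).
\]
Adding these equations for $(u,w)$, $(u,0)$, $(0,w)$ and $(0,0)$, we get
\[
\Tr\bigl(\mu'_{ij}B(f_iu,f_jw)\bigr)=\Tr\bigl(\mu_{ij}B(u,w)\bigr).
\]
So each $f_i$ is additive, and $f_j^*\mu'_{ij}f_i=\mu_{ij}$, where $*$
denotes the adjoint with respect to $\Tr B$. For distinct $i,j,k,l$,
eliminating $f_j^*$ and $f_l^*$ gives
\[
f_k^{-1}\,\frac{\mu'_{ij}}{\mu'_{kj}}\,f_i=\frac{\mu_{ij}}{\mu_{kj}},
\qquad
f_i^{-1}\,\frac{\mu'_{kl}}{\mu'_{il}}\,f_k=\frac{\mu_{kl}}{\mu_{il}}.
\]
Hence $f_i^{-1}C_{\pi(i)\pi(j)\pi(k)\pi(l)}f_i=C_{ijkl}$, and these two
cross-ratios have the same minimal polynomial over $GF(2)$. By
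Lemma~\ref{lem:choice}(ii), $\pi$ fixes every $4$-subset, so $\pi$ is
trivial. The translations $(u,i)\mapsto(u+w,i)$ are automorphisms, and
they are transitive on each fibre. So the $m$ fibres are the vertex
orbits. This proves Theorem~\ref{thm:linked}.

\section{Discussion}

\subsection{The exceptional non-edges}

The exceptions in Theorem~\ref{thm:net}(b) do occur. Consider a
parallelogram whose sides and one diagonal have slopes $d_1,d_2,d_3$. For
generic slopes its other diagonal is a non-edge. This gives an induced
$K_4-e$ with no three points on a line, and the missing edges of such
subgraphs have only a bounded number of directions. The subgraphs $K_4-e$
with three points on a line occur equally often on all non-edges. So for
large $p$ these graphs fail the $4$-vertex condition on non-edges. In
particular, the $t$-vertex condition on edges, however large $t$ is, does
not imply the $4$-vertex condition for a strongly regular graph.

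\subsection{Association schemes}

In Theorems~\ref{thm:cover} and~\ref{thm:linked}, the four classes of
pairs form a symmetric association scheme with three classes. These
schemes are not the orbit schemes of any group, and three is the least
number of classes which Klin's conjecture does not cover. Both schemes are
imprimitive, and the fibres are recognised by counting common neighbours.
An imprimitive scheme with two classes comes from a disjoint union of
equal cliques, and has rank 3. A counterexample to the conjecture itself
would therefore have to be primitive.

\section{Conclusion}

For non-classical quadrangles of order $(s,s^2)$ with Property (G), the
number $7$ in Reichard's theorem is exact, even if only edges are
considered. For strongly regular graphs in general, no value of $t$ makes
the $t$-vertex condition on edges force edge-transitivity. Once two kinds
of non-edge are allowed, no value of $t$ forces even vertex-transitivity.
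It remains open whether there is a non-rank 3 graph which satisfies the
full $8$-vertex condition.

\begin{thebibliography}{99}

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen and A.~Neumaier,
\emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{BIK} A.~E. Brouwer, F.~Ihringer and W.~M. Kantor, Strongly regular
graphs satisfying the 4-vertex condition, \emph{Combinatorica} 43 (2023);
arXiv:2107.00076.

\bibitem{Bru} R.~H. Bruck, Finite nets. II. Uniqueness and imbedding,
\emph{Pacific J. Math.} 13 (1963), 421--457.

\bibitem{CFI} J.-Y. Cai, M.~F\"urer and N.~Immerman, An optimal lower bound
on the number of variables for graph identification, \emph{Combinatorica}
12 (1992), 389--410.

\bibitem{CS} P.~J. Cameron and J.~J. Seidel, Quadratic forms over $GF(2)$,
\emph{Indag. Math.} 35 (1973), 1--8.

\bibitem{EP99} S.~Evdokimov and I.~Ponomarenko, On highly closed cellular
algebras and highly closed isomorphisms, \emph{Electron. J. Combin.} 6
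(1999), R18.

\bibitem{EP00} S.~Evdokimov and I.~Ponomarenko, Separability number and
Schurity number of coherent configurations, \emph{Electron. J. Combin.} 7
(2000), R31.

\bibitem{FKM} I.~A. Farad\v zev, M.~H. Klin and M.~E. Muzichuk, Cellular
rings and groups of automorphisms of graphs, in \emph{Investigations in
Algebraic Theory of Combinatorial Objects}, Kluwer, 1994, 1--152.

\bibitem{GH} C.~D. Godsil and A.~D. Hensel, Distance regular covers of the
complete graph, \emph{J. Combin. Theory Ser. B} 56 (1992), 205--238.

\bibitem{HH} M.~D. Hestenes and D.~G. Higman, Rank 3 groups and strongly
regular graphs, \emph{SIAM--AMS Proc.} 4 (1971), 141--159.

\bibitem{Hig} D.~G. Higman, Partial geometries, generalized quadrangles and
strongly regular graphs, in \emph{Atti del Convegno di Geometria
Combinatoria e sue Applicazioni}, Perugia, 1971, 263--293.

\bibitem{Iva} A.~V. Ivanov, Non rank 3 strongly regular graphs with the
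5-vertex condition, \emph{Combinatorica} 9 (1989), 255--260.

\bibitem{Pay} S.~E. Payne, An essay on skew translation generalized
quadrangles, \emph{Geom. Dedicata} 32 (1989), 93--118.

\bibitem{PT} S.~E. Payne and J.~A. Thas, \emph{Finite Generalized
Quadrangles}, Pitman, 1984.

\bibitem{Pech} C.~Pech, On highly regular strongly regular graphs,
\emph{Algebr. Comb.} 4 (2021), 843--878.

\bibitem{PP} C.~Pech and M.~Pech, On a family of highly regular graphs by
Brouwer, Ivanov, and Klin, \emph{Discrete Math.} 342 (2019);
arXiv:1807.10525.

\bibitem{Rei00} S.~Reichard, A criterion for the $t$-vertex condition of
graphs, \emph{J. Combin. Theory Ser. A} 90 (2000), 304--314.

\bibitem{Rei15} S.~Reichard, Strongly regular graphs with the 7-vertex
condition, \emph{J. Algebraic Combin.} 41 (2015), 817--842;
arXiv:1401.6816.

\bibitem{Tha} J.~A. Thas, Generalized quadrangles of order $(s,s^2)$, I,
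\emph{J. Combin. Theory Ser. A} 67 (1994), 140--160.

\end{thebibliography}
\end{document}
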